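\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{On the Value of Penalties under General Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Present-biased people abandon projects that they intended to finish. Commitment devices counteract this by prohibiting or penalizing certain tasks. In the task graph model of Kleinberg and Oren, Albers and Kraft gave a $2$-approximation for the design of penalties. That model discounts all future periods by the same factor. We consider arbitrary mixtures of exponential discount functions, a class that includes hyperbolic and $(\beta,\delta)$-discounting, and determine exactly when each of the two devices can be approximated within a constant, assuming ${\rm P}\neq{\rm NP}$. For prohibition this is possible if and only if the discount function is within a constant factor of an exponential one. For penalties it is possible if and only if the discount function decays exponentially or does not tend to zero. In particular, the ratio $2$ extends to all $(\beta,\delta)$-agents, whereas under hyperbolic discounting penalties are NP-hard to approximate within $n^{c}$ on graphs with $n$ nodes, for some $c>0$. This barrier disappears if the reward is paid on a fixed date. In that case a single algorithm achieves a constant ratio for every discount function in the class.
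\end{abstract}

\section{Introduction}

People often change their minds merely because time has passed. Suppose that Bob can write a report in a certain week for an effort of $4$, or one week later for an effort of $5$. He weighs an effort that lies $k$ weeks ahead by $1/(1+k)$. Four weeks before the first date he compares $4/5$ with $5/6$ and intends to write early. Two weeks before it he compares $4/3$ with $5/4$ and decides to write late. Such {\em time-inconsistent behavior} can lead people to abandon a project. A {\em designer} may try to prevent this with a {\em commitment device}, for instance by forbidding the late date or by charging a fee for it.

Bob's weights are known as {\em hyperbolic discounting}, a standard description of observed behavior~\cite{M,LP}. Economists often replace it by {\em quasi-hyperbolic} or $(\beta,\delta)$-discounting, which gives weight $\beta\delta^k$ to every delay $k\geq1$~\cite{L}. A $(\beta,\delta)$-agent reverses a preference only when one of the tasks is due. Bob reverses his while both tasks are still ahead. We show that this difference decides whether good penalties can be computed.

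\subparagraph*{Previous Work}
Kleinberg and Oren~\cite{KO} model a project as a task graph with a reward at its target, and they study $(\beta,\delta)$-agents with $\delta=1$. They ask which edges should be removed so that a given reward motivates the agent. This problem is NP-hard~\cite{TTWXX,AK1}. If $\beta$ is part of the input, the best approximation ratio for the required reward is $\Theta(\sqrt n)$~\cite{AK1}. The work closest to ours is that of Albers and Kraft~\cite{AK2}, who let the designer raise edge costs. They show that penalties can save a factor of $1/\beta$ over prohibition, give a $2$-approximation, and prove hardness for the ratio $1.08192$. Later work treats an uncertain $\beta$~\cite{AK3} and parameterized complexity~\cite{FS,BDIS}.

All of these results assume $\delta=1$. The conclusion of~\cite{AK1} proposes the case $\delta<1$ as a research direction and suggests that it might permit better approximations. Akagi, Kim and Kurashima~\cite{AKK} allow more general discounting in a continuous-time model of progress-based tasks. We know of no approximation results for task graphs under hyperbolic discounting.

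\subparagraph*{Our Contribution}
We study all discount functions $D(k)=\mathbb E[X^k]$, where $X\in[0,1]$ is a random discount factor. These mixtures arise from uncertain or aggregated discount rates~\cite{S,EWZ}. Let $\delta$ be the essential supremum of $X$ and let $\beta=\Pr[X=\delta]$. For quasi-hyperbolic discounting these are the usual parameters. Our main result is that they determine the approximability of both commitment devices. In the following table, ``hard'' means that every constant ratio is NP-hard.

\begin{center}\small
\begin{tabular}{llccc}
\hline
Parameters & Example & Prohibition & Penalties & Penalties, fixed date\\
\hline
$\beta>0$ & $\beta\delta^k$ & $O(1)$ & $O(1)$ & $O(1)$\\
$\beta=0$, $\delta<1$ & $\delta^k/(1+\kappa k)$ & hard & $O(1)$ & $O(1)$\\
$\beta=0$, $\delta=1$ & $1/(1+\kappa k)$ & hard & hard & $O(1)$\\
\hline
\end{tabular}
\end{center}

In Section~\ref{sec:pvp} we show that the approximation threshold of prohibition is exactly $1/\beta$ whenever $D$ tends to zero. Thus for $\delta<1$ no efficient algorithm beats the guarantee of a single path. Section~\ref{sec:apx} presents our algorithm for penalties. Its ratio is $2$ for all $(\beta,\delta)$-agents. It is a constant depending only on $D$ if $\delta<1$ or if the date of the reward is fixed. In Section~\ref{sec:hard} we prove hardness for every discount function in the last row. For hyperbolic discounting the lower bound is polynomial in $n$, even for fixed $\kappa$.

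The main difficulty is that plans no longer have optimal substructure. The best way to continue from a node depends on how far away the agent is when she thinks about it. A penalty that deters her from one plan may therefore ruin another plan that was needed to motivate her earlier.

\section{The Formal Framework}\label{sec:model}

Fix a non-constant random variable $X\in[0,1]$, and let $D(0)=1$ and $D(k)=\mathbb E[X^k]$. A constant $X$ would describe a time-consistent agent. We obtain $(\beta,\delta)$-discounting if $X$ takes the values $\delta$ and $0$ with probabilities $\beta$ and $1-\beta$. We obtain $D(k)=1/(1+\kappa k)$ if $X^{1/\kappa}$ is uniform on $[0,1]$. We assume that $D(k)$ is rational and computable in time polynomial in $k$.

A {\em task graph} $G$ is a directed acyclic graph with $n$ nodes and edge costs $c(e)\geq0$, in which every node lies on a path from the source $s$ to the target $t$. Each edge takes one period, and a reward $r$ is paid on arrival at $t$. A {\em plan} is a path that ends in $t$. If a plan $Q$ has $k$ edges with costs $c_0,\dots,c_{k-1}$, its utility as seen $i$ periods before it starts is
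\[u_i(Q)=rD(i+k)-\sum_{j<k}D(i+j)c_j.\]
Let $U_i(v)$ and $U_i(e)$ be the maximum of $u_i$ over the plans that start at node $v$ or with edge $e$. In particular, $U_i(t)=rD(i)$. At a node $v\neq t$ the agent abandons if $U_0(v)<0$. Otherwise she traverses an outgoing edge that maximizes $U_0(e)$ and then plans anew. The graph is {\em motivating} if she reaches $t$ from $s$ however ties are broken. If $D(k)=\beta$ for all $k\geq1$, this is the model of~\cite{KO,AK2}.

For example, once Bob's first date has come he faces two paths with costs $(4,0)$ and $(0,5)$. For $r=9$ their utilities are $-1$ and $1/2$, so he postpones. A week later his utility is $9/2-5<0$ and he abandons.

A {\em cost configuration} adds a non-negative penalty to each edge. Utilities then refer to the increased costs, whereas $c(e)$ denotes the original cost.

\begin{definition}[MSG-OPT and MCC-OPT]
Given a task graph, MSG-OPT asks for the infimum of the rewards that admit a motivating subgraph. MCC-OPT asks for the infimum of the rewards that admit a motivating cost configuration.
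\end{definition}

A penalty above $r/D(n)$ has the effect of deleting an edge, so penalties can simulate prohibition. We call $G$ {\em layered} if all paths from $s$ to $t$ have the same length. This models a reward that is paid on a fixed date.

We will use the notation
\[\delta_k=\frac{D(k+1)}{D(k)},\quad \varphi(i,k)=\frac{D(i+k)}{D(i)},\quad \lambda(i,k)=\frac{D(i)D(k)}{D(i+k)},\quad \gamma=1-\frac{D(1)^2}{D(2)}.\]
By the Cauchy--Schwarz inequality, $\delta_k$ is non-decreasing and $\gamma>0$. Moreover, $\delta_k\to\delta$, and $D(k)/\delta^k$ is non-increasing with limit $\beta$. Hence $\varphi(i,k)=\delta_i\cdots\delta_{i+k-1}$ is non-decreasing in $i$, from $D(k)$ to its limit $\delta^k$. It follows that $\lambda$ is non-increasing in both arguments, that $\lambda(k,k)\to\beta$, and that
\begin{equation}\label{eq:lambda}
\lambda(i,k)\leq1-\gamma\qquad\text{for all } i,k\geq1.
\end{equation}

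Following~\cite{AK2}, we keep the agent off an edge $e$ by a fence. To {\em fence} $e$ means to add the penalty $\max\{0,U_0(e)\}$ to it.

\begin{lemma}\label{lem:basic}
Let $i\geq1$, and let $Q$ be a plan of length $k\geq1$ with $u_0(Q)\geq0$.
\begin{enumerate}
\item[(a)] $u_i(Q)\geq\varphi(k,i)u_0(Q)$. This is strict if the first edge of $Q$ has positive cost.
\item[(b)] $u_i(Q)-D(i)u_0(Q)\geq rD(i+k)(1-\delta_{k-1}/\delta_{i+k-1})$.
\item[(c)] If $Q$ attains $U_0(e)>0$, then $U_i(e)>0$, and fencing $e$ preserves at least a fraction $1-\lambda(i,k)\geq\gamma$ of $U_i(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j<k$ we have $D(i+j)=\varphi(j,i)D(j)\leq\varphi(k,i)D(j)$. By~\eqref{eq:lambda} this is strict for $j=0$, which proves (a). The sharper bound $\varphi(j,i)\leq\varphi(k-1,i)$ gives
\[u_i(Q)\geq\varphi(k-1,i)u_0(Q)+rD(k)\bigl(\varphi(k,i)-\varphi(k-1,i)\bigr).\]
This implies (b), since $\varphi(k-1,i)\geq D(i)$. Finally, the fence lowers $U_i(e)$ by $D(i)u_0(Q)$. By (a) this is at most $\lambda(i,k)U_i(e)$.
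\end{proof}

The {\em price} of a plan of length $k$ is $\sum_{j<k}D(j)c_j/D(k)$, computed with the original costs. It is the least reward for which the plan has $u_0\geq0$. A {\em free} path consists of edges of cost $0$. In our constructions, the inner nodes of every added path are new.

\section{Prohibition versus Penalty}\label{sec:pvp}

We begin with the power of a single path. Part (a) of the next theorem carries an argument of~\cite{AK2} over to general $D$. Part (b) uses shortcuts with staggered costs, an idea from~\cite{AK1}. We read $1/0$ as $\infty$.

\begin{theorem}\label{th:proh}
(a) If $\beta>0$, both MSG-OPT and MCC-OPT can be approximated within $1/\beta$, and their optima differ by a factor of at most $1/\beta$.

(b) Let $D(k)\to0$ and let $1<C<1/\beta$ be rational. Then MSG-OPT is NP-hard to approximate within a ratio less than $C$, and the two optima can differ by a factor of at least $C$.
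\end{theorem}
\begin{proof}
(a) Compute a path from $s$ to $t$ of minimum price $\pi$, by dynamic programming for each length. Under either device the agent abandons at $s$ if $r<\pi$. Now keep only this path. For all $i,j,k$ we have
\[\frac{D(j)}{D(k)}=\frac{\varphi(k,i)}{\varphi(j,i)}\cdot\frac{D(i+j)}{D(i+k)}\leq\frac{\delta^i}{D(i)}\cdot\frac{D(i+j)}{D(i+k)}\leq\frac1\beta\cdot\frac{D(i+j)}{D(i+k)}.\]
So every suffix has price at most $\pi/\beta$, and this reward is motivating.

(b) Choose $k$ with $C\lambda(k,k)<1$, and let $\tau=(\varphi(k,k)-CD(k))/3>0$. For $i\in\{1,2\}$ define
\[T_i=CD(k)+i\tau,\quad b_i=D(2k)-D(k)T_i,\quad x_i=D(2k+1)-D(1)b_i-D(k+1)T_i.\]
Then $b_i>0$ and $x_i=(\delta_{2k}-\delta_0)b_i+(\delta_{2k}-\delta_k)D(k)T_i>0$. Choose $M$ with $CD(M)<\min\{x_1,x_2,\tau D(k+1)\}$.

Given a $3$-SAT formula, create a node for each literal and connect it to $t$ by two {\em tails} of length $2k-1$. The $k$-th edge of tail $j\in\{1,2\}$ costs $T_j$, and its other edges are free. A {\em gate} of class $i$ is an edge of cost $x_i$ followed by a free path of length $M$. From their common node, edges of cost $b_i$ lead to certain literals. Each variable has a gate of class $1$ with edges to its two literals. Each clause has a gate of class $2$ with edges to the literals it contains. The gates are concatenated into a {\em main path} from $s$ to $t$.

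A {\em shortcut} consists of an edge to a literal and a tail. A shortcut from a gate of class $i$ through tail $j$ has
\begin{align*}
u_0&=(r-1)D(2k)+(i-j)\tau D(k),\\
u_1&=x_i+(r-1)D(2k+1)+(i-j)\tau D(k+1).
\end{align*}
For $r=1$ the agent follows the main path to $t$ provided that
\begin{quote}
$(*)$ all shortcuts have $u_0\leq0$, and each gate of class $i$ has a shortcut with $u_1\geq x_i$.
\end{quote}
Indeed, she then has a plan with $u_0\geq0$ at the start of each gate. By Lemma~\ref{lem:basic}(a), all free edges of the main path have $U_0>0$, so she prefers them to the shortcuts.

If the formula has a satisfying assignment, keep only tail $1$ at false literals and only tail $2$ at true literals. Of the edges to literals, keep one to the false literal of each variable and one to a true literal of each clause. This subgraph satisfies $(*)$.

Conversely, consider a subgraph that is motivating for some $r\leq C$. Since $T_j>rD(k)$, the agent cannot complete a tail and must follow the main path. Consider a gate of class $i$. As $rD(M)<x_i$, she enters it only if an intact shortcut has $u_1\geq x_i$. She then stays on the main path only if all intact shortcuts have $u_0\leq CD(M)$. If $j$ is the least tail index among the intact shortcuts of the gate, we get
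\begin{align}
(r-1)D(2k+1)+(i-j)\tau D(k+1)&\geq0,\label{eq:g1}\\
(r-1)D(2k)+(i-j)\tau D(k)&<\tau D(k+1).\label{eq:g2}
\end{align}
At a variable gate, \eqref{eq:g1} gives $r\geq1$. At each clause gate, \eqref{eq:g2} then gives $j=2$ and $(r-1)D(2k)<\tau D(k+1)$. Now~\eqref{eq:g1} gives $j=1$ at each variable gate. Thus every variable has a literal whose tail $1$ is intact, and we make one such literal false. Every clause contains a literal whose tail $1$ is not intact, and this literal is true. This proves the hardness.

Finally, take an unsatisfiable formula and put a penalty of $\tau D(k)$ on each edge from a clause gate to a literal. Since $D(1)D(k)\leq D(k+1)$, condition $(*)$ holds. So reward $1$ suffices with penalties, whereas no reward up to $C$ suffices with prohibition.
\end{proof}

\section{Approximating Motivating Cost Configurations}\label{sec:apx}

Our lower bound on the optimum is the minmax bound of~\cite{AK2}. Define the price of an edge as the least price of a plan that starts with it. Let $P$ be a path from $s$ to $t$ whose largest edge price $\varrho$ is as small as possible. Both can be computed in polynomial time. Whatever the penalties, the agent only traverses edges of price at most $r$. Hence every motivating reward is at least $\varrho$. If $\varrho=0$, then $P$ is free and we block all other edges. From now on let $\varrho>0$.

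The algorithm of~\cite{AK2} guides the agent along $P$ and a tree of cheapest paths. For general $D$ there is no such tree. Algorithm~\ref{alg} instead grows a set $W$ of safe nodes backwards from $t$. The agent may move freely within $W$, and only the edges that leave $W$ are fenced.

\begin{algorithm}[h]
\caption{\sc FenceSafeRegion}\label{alg}
\KwIn{Task graph $G$, reward $r$}
\KwOut{Cost configuration}
$W\gets\{t\}$\;
\ForEach{$v\neq t$ in reverse topological order}{
\If{some edge $(v,w)$ with $w\in W$ has $U_0(v,w)>0$}{
add $v$ to $W$\;
fence every edge $(v,w')$ with $w'\notin W$\;}}
\end{algorithm}

The utilities are computed by dynamic programming over nodes and delays. This only involves sums, maxima and products with values of $D$, nested to depth $O(n)$, so the running time is polynomial. The utilities at a node do not change after it has been processed.

At each $v\in W\setminus\{t\}$, some edge into $W$ has $U_0>0$ and every edge leaving $W$ has $U_0\leq0$. The result is therefore motivating if $s\in W$. By backward induction along $P$, it suffices to show that the final configuration satisfies
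\begin{equation}\label{eq:goal}
U_1(w)-c(v,w)>0\qquad\text{for every edge $(v,w)$ of price at most }\varrho.
\end{equation}

\begin{theorem}\label{th:bd}
Under $(\beta,\delta)$-discounting, {\sc FenceSafeRegion} approximates MCC-OPT within a ratio of $2$.
\end{theorem}
\begin{proof}
Let $r=2\varrho$. Let $V(v)$ be the best utility of a plan from $v$ under the weights $\delta^k$ and the final costs, so that $U_1(v)=\beta\delta V(v)$. Define $V^\circ(v)$ in the same way for the costs $(2-\beta)c(e)$. We show by backward induction that $V(v)\geq V^\circ(v)$ for all $v$, and that $(1-\beta)V(v)\geq V^\circ(v)$ for $v\notin W$. This is clear for $t$.

Let $(v,w)$ be an edge of original cost $c$ with $V^\circ(v)=\delta V^\circ(w)-(2-\beta)c$. If it has no penalty, then $V(v)\geq\delta V(w)-c\geq V^\circ(v)$. Otherwise $w\notin W$ and its final cost is $\beta\delta V(w)$. In this case $V(v)\geq(1-\beta)\delta V(w)\geq V^\circ(v)$.

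Now let $v\notin W$. The edge has no penalty, so
\[(1-\beta)V(v)\geq(1-\beta)\delta V(w)-(1-\beta)c.\]
If $w\notin W$, the right side is at least $V^\circ(v)$ by induction. If $w\in W$, then $\beta\delta V(w)\leq c$ because $v$ was rejected. So the right side is at least $\delta V(w)-(2-\beta)c\geq V^\circ(v)$.

Finally, suppose that $(v,w)$ starts a plan of length $N$ and price at most $\varrho$. Then $U_1(w)-c(v,w)\geq\beta\delta V^\circ(w)-c(v,w)\geq D(N)(r-(2-\beta)\varrho)>0$.
\end{proof}

For general $D$, the height of a fence on a plan $Q$ may be set by an unrelated plan. It can then no longer be charged to the edges of $Q$ behind it. We charge it to the edges in front of it instead, and we show that the fences for which this fails destroy only a bounded share of the utility. For $\delta<1$ let $H=\sup_h\delta^{2h}/D(h)$. This is finite because $\delta_h\to\delta>\delta^2$.

\begin{theorem}\label{th:apx}
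For every $D$, {\sc FenceSafeRegion} approximates MCC-OPT within $23/\gamma^2$ on layered graphs. If $\delta<1$, it approximates MCC-OPT within $46H/((1-\delta)\gamma^2)$ on all graphs.
\end{theorem}
\begin{proof}
Let $\zeta=1$ in the first case and $\zeta=(1-\delta)/(2H)<1$ in the second. We prove~\eqref{eq:goal} for every $r>22\varrho/(\zeta\gamma^2)$.

Let $Q=v_0,\dots,v_N$ be a plan of price at most $\varrho$. Denote the original cost of $(v_j,v_{j+1})$ by $c_j$ and its penalty by $p_j$. Put $S=\sum_jD(j)c_j\leq\varrho D(N)$ and $F_j=U_j(v_j)$. We have to show $F_1>c_0$. Clearly
\begin{equation}\label{eq:step}
F_N=rD(N),\qquad F_j\geq F_{j+1}-D(j)c_j-D(j)p_j.
\end{equation}

Call an index $a\geq1$ a {\em fence} if $p_a>0$. Then $v_a\in W$ and $v_{a+1}\notin W$. Moreover, $p_a=u_0(Q_a)$ for some plan $Q_a$ of length $k_a$ that starts with $(v_a,v_{a+1})$. We always evaluate $Q_a$ without the penalty $p_a$. Lemma~\ref{lem:basic}(c) gives
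\begin{equation}\label{eq:mult}
F_a\geq(1-\lambda(a,k_a))(F_{a+1}-D(a)c_a)\geq\gamma(F_{a+1}-D(a)c_a).
\end{equation}

Let $\Lambda(j)=\lambda(j,N-j)$. A fence $a$ is {\em regular} if $\lambda(a,k_a)\leq2\Lambda(a)$. In a layered graph $k_a=N-a$, so all fences are regular. If $\delta<1$, an irregular fence comes with a plan that reaches the reward much sooner than $Q$. We show in the Appendix that this implies
\begin{equation}\label{eq:irr}
F_a\geq\zeta rD(N)\qquad\text{for every irregular fence }a.
\end{equation}
Let $b$ be the first irregular fence, or $b=N$ if there is none. Then $F_b\geq\zeta rD(N)$. From now on we only consider fences $a<b$. They satisfy
\begin{equation}\label{eq:reg}
\varphi(k_a,\ell)\geq\varphi(N-a,\ell)/2\qquad\text{for all }\ell\leq a.
\end{equation}
For $k_a\geq N-a$ this holds by monotonicity. Otherwise $\varphi(k_a,\ell)/\varphi(N-a,\ell)$ is non-increasing in $\ell$, and for $\ell=a$ it equals $\Lambda(a)/\lambda(a,k_a)\geq1/2$.

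Consider a fence $a$ other than the first. Let $z<a$ be the largest index with $v_z\notin W$, and let $\ell=a-z$. The index $z$ is larger than the preceding fence, so the intervals $[z,a)$ of different fences are disjoint. The edges of $Q$ between $v_z$ and $v_a$ carry no penalty. Since $v_z\notin W$ and $v_{z+1}\in W$, the plan that follows these edges and then $Q_a$ has $u_0\leq0$ once $p_a$ is included. Lemma~\ref{lem:basic}(a), \eqref{eq:lambda} and~\eqref{eq:reg} yield
\[\sum_{j=z}^{a-1}D(j-z)c_j\geq u_\ell(Q_a)-D(\ell)p_a\geq(\varphi(k_a,\ell)-D(\ell))p_a\geq\frac\gamma2\varphi(N-a,\ell)p_a.\]
We multiply by $D(z)$ and use $D(z)D(j-z)\leq D(j)$ to obtain
\begin{equation}\label{eq:charge}
\sum_{j=z}^{a-1}D(j)c_j\geq\frac\gamma2\cdot\frac{\Lambda(z)}{\Lambda(a)}\cdot D(a)p_a.
\end{equation}
Call $a$ {\em flat} if $\Lambda(a)\leq5\Lambda(z)$, and {\em steep} otherwise. By~\eqref{eq:charge}, the sum of $D(a)p_a$ over all flat fences is at most $10S/\gamma$.

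To handle steep fences, observe that $\Lambda(j+1)/\Lambda(j)=\delta_j/\delta_{N-j-1}$ is non-decreasing in $j$. Once $\Lambda$ has increased, it keeps increasing. So if $a<a'$ are steep and $z'$ belongs to $a'$, then $\Lambda(a')>5\Lambda(z')\geq5\Lambda(a)$. Since $\Lambda\leq1$, the sum of $\lambda(a,k_a)$ over all steep fences except the last is at most $2(1/5+1/25+\cdots)=1/2$. Applying~\eqref{eq:lambda} to the last one gives
\[\prod_{a\text{ steep}}(1-\lambda(a,k_a))\geq\gamma/2.\]

We now chain the bounds for $j=1,\dots,b-1$. We use the second bound of~\eqref{eq:mult} at the first fence, the first bound of~\eqref{eq:mult} at steep fences, and~\eqref{eq:step} everywhere else. All flat fences come after the first fence, so their contribution is multiplied by at most $\gamma$. Therefore
\[F_1-c_0\geq\frac{\gamma^2}{2}F_b-S-\gamma\cdot\frac{10S}{\gamma}\geq D(N)\Bigl(\frac{\zeta\gamma^2r}{2}-11\varrho\Bigr)>0.\qedhere\]
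\end{proof}

A constant ratio is also possible on all graphs if only the first deviation is punished, as with a deposit that can be lost only once.

\begin{proposition}\label{prop:once}
Suppose that penalties may depend on the path walked so far. For every $D$, the least motivating reward can be approximated within any ratio above $1/\gamma$ by a scheme that charges at most one penalty on each path.
\end{proposition}
\begin{proof}
The lower bound $\varrho$ remains valid. Let $r>\varrho/\gamma$. When the agent first leaves $P$, say along $e$, charge $\max\{0,U_0(e)\}$, computed in the original graph. Then leaving $P$ at once never has positive utility. Each edge of $P$ starts a plan of some length $N$ and price at most $\varrho$. If this plan stays on $P$, its utility is positive. Otherwise follow it up to and including its first edge off $P$, and continue optimally. By Lemma~\ref{lem:basic}(c) this has utility at least $(\gamma r-\varrho)D(N)>0$. So the agent follows $P$.
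\end{proof}

\section{Hardness under Hyperbolic Discounting}\label{sec:hard}

We return to ordinary cost configurations and treat the remaining case $\delta=1$, $\beta=0$. Here $D(k)\to0$, all $\delta_k$ are less than $1$, and $\varphi(i,k)\to1$ as $i\to\infty$ for every $k$. We need two time scales that are incomparable. The following lemma, proved in the Appendix, provides them.

\begin{lemma}\label{lem:scales}
Let $\delta=1$, $\beta=0$, $\Gamma>1/\delta_0$ and $D(n_0)<\delta_0^7/\Gamma^6$. There are integers $2\leq a_B<a_A$ and $n_0\leq N_A<N_B$ such that
\[\frac{\delta_0}{\Gamma}\leq\varphi(a_A,N_A)\leq\frac1\Gamma,\qquad\varphi(a_B,N_B)\geq\frac{\delta_0^6}{\Gamma^6},\qquad\varphi(a_A,N_B),\ \varphi(a_B,N_A)\leq\frac1{\Gamma^2}.\]
For $D(k)=1/(1+\kappa k)$ they can be chosen polynomial in $n_0$ and $\Gamma$.
\end{lemma}

\begin{theorem}\label{th:hard}
If $\delta=1$ and $\beta=0$, MCC-OPT is NP-hard to approximate within any constant ratio. For $D(k)=1/(1+\kappa k)$ with fixed rational $\kappa>0$, it is NP-hard to approximate within $n^c$ for some $c>0$.
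\end{theorem}

The idea is to force the designer to keep a plan whose cost is just below the reward. Such a plan tempts the agent, so every access to it must be fenced. Yet it is worth too little to motivate her earlier on. Many of these small fences together ruin a good plan. The designer could destroy a single plan of this kind by a small penalty. We therefore build a ladder of plans with slowly rising costs, and we ensure that one of its levels lies just below the reward whatever the designer does. The overall layout, with clauses followed by variables, is that of~\cite{AK2}.

\begin{proof}
Fix an integer $C\geq2$. Given a $3$-SAT formula $\mathcal I$, we construct a task graph with two properties.
\begin{enumerate}
\item[(a)] If $\mathcal I$ is satisfiable, some cost configuration is motivating for reward $1$.
\item[(b)] If some cost configuration is motivating for reward $C$, then $\mathcal I$ is satisfiable.
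\end{enumerate}
Scaling up all costs turns a motivating configuration for a reward $r\in(0,C]$ into one for $C$. Reward $0$ will not suffice, as the only edge out of $s$ has positive cost. So (a) and (b) give a gap of $C$.

\subparagraph*{Parameters}
We choose the following values in order. All lengths are positive integers, and all values depend only on $D$ and $C$.
\begin{enumerate}
\item $\Gamma=16C/(\gamma\delta_0^2)$, $\varepsilon'=\delta_0^2/(4\Gamma)$ and $\varepsilon=\delta_0^7/(4\Gamma^6)$. Note that $C/\Gamma\leq\gamma/16$, $C/\Gamma^2<\gamma\varepsilon'$ and $\varepsilon\leq\varepsilon'\leq1/16$.
\item $K$ with $K\varepsilon>C$, and $k_0$ with $CD(k_0)<\varepsilon$. Let $L=K+k_0+1$ and $\mu=\min\{\gamma\varepsilon/2,1-\delta_{L+1}\}$.
\item $h$ with $\varphi(h,L)\geq1-\mu/(2C)$. Let $f=\mu D(h)/4$.
\item $m$ with $mf>C$. Let $\eta=1/(4m+4)$, and choose $\ell$ with $CD(\ell)<\eta D(2)$.
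\item $a_T\geq2$ with $\varphi(a_T,(m+1)(\ell+h+1))\geq1/2$. Let $x_T=\gamma D(a_T)/5$.
\item $n_0\geq k_0$ with $CD(n_0)<\min\{x_T,\gamma\varepsilon D(2)/2\}$. Take $a_A,a_B,N_A,N_B$ from Lemma~\ref{lem:scales}. Let $x_A=\gamma\varepsilon'D(a_A)$ and $x_B=\gamma\varepsilon D(a_B)$.
\item $n_1\geq n_0$ with $CD(n_1)<\min\{x_A,x_B\}$, and $n_2$ with $\varphi(n_2,n_1+4)\geq1/2$. Let $x_Z=\gamma D(n_2)/5$.
\item $M$ with $CD(M)<\min\{f,x_T,x_A,x_B,x_Z\}$.
\end{enumerate}

\subparagraph*{Construction}
A {\em separator} is a free path of length $M$. A {\em checkpoint} $(z,a,x)$ is a {\em toll} edge of cost $x$ followed by a separator. From their common node, a free side path of length $a-1$ leads to the node $z$. An agent facing the toll thus sees $z$ at delay $a$.

The {\em ladder} is a path $y_K,\dots,y_0$ whose edges cost $\varepsilon$, followed by a free path of length $k_0$ to $t$. The {\em descent} from $y_j$ is the plan along the ladder. Each $y_j$ with $j\geq1$ has two further paths to $t$, called {\em exits}.
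\begin{itemize}
\item For odd $j$ it has an $A$-exit of length $N_A$ whose first edge costs $\varepsilon'$. For even $j$ it has a $B$-exit of length $N_B$ whose first edge costs $\varepsilon$. The other edges of these exits are free.
\item It has a $Z$-exit, made of $n_1$ free edges, one edge of cost $2CD(n_2)$, and $n_2$ free edges.
\end{itemize}
All exits have length at least $n_0$. For each $j\geq1$ we create a {\em ladder checkpoint}. It is $(y_j,a_A,x_A)$ for even $j$ and $(y_j,a_B,x_B)$ for odd $j$. Its type is thus opposite to that of the exit at $y_j$.

A {\em station} is a free path of length $\ell$ followed by a separator. From their common node, a free {\em ramp} of length $h$ leads to a new node. A {\em test of level $j$} consists of a node $w_0$ and $m$ stations whose ramps end in $w_1,\dots,w_m$. From each $w_i$ with $i<m$, a {\em hurdle} edge of cost $\eta$ leads to the start of station $i+1$. From $w_m$, a hurdle of cost $\eta$ and a free path of length $\ell$ lead to $t$. The {\em test path} runs from $w_0$ to $t$ through all hurdles and ramps. For each $i\geq1$ we also add a free {\em link} $(w_i,y_j)$ and a {\em link checkpoint} $(w_i,2,x_Z)$. Finally, the test has a {\em test checkpoint} $(w_0,a_T,x_T)$. We create one test of each level $1,\dots,K$ for each occurrence of a literal in $\mathcal I$.

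The checkpoints and stations, without their side paths and ramps, form the {\em spine}. It leads from $s$ to $t$ through the following parts in series.
\begin{enumerate}
\item All ladder checkpoints and link checkpoints.
\item For each clause, one parallel branch per literal occurrence. The branch consists of the $K$ test checkpoints of that occurrence in series.
\item For each variable, two parallel branches, one per literal. The branch of a literal consists of the stations of all tests for occurrences of the {\em opposite} literal, in series. The stations of each test appear in their order.
\end{enumerate}
Parallel branches are attached to common end nodes by free edges, and an empty branch is a single node. Hurdles lead forward along a branch, so the graph is acyclic.

\subparagraph*{Property (a)}
Let $r=1$. Let $P$ be a path through the spine that uses only branches of true literals. Going backwards along $P$, fence every edge that leaves it. We show that every edge of $P$ has $U_0>0$, so that the agent follows $P$. For free edges this follows by backward induction from Lemma~\ref{lem:basic}(a). For the toll of a checkpoint $(z,a,x)$, Lemma~\ref{lem:basic}(c) shows that it suffices to find a plan from $z$ with $u_a>x/\gamma$. The plans below meet $P$ only in $t$ and hence carry no penalties.

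For a ladder checkpoint with even $j$, take one ladder edge and then the $A$-exit. This gives
\[u_{a_A}\geq D(a_A)\bigl(\delta_0\varphi(a_A,N_A)-\varepsilon-\varepsilon'\bigr)\geq2\varepsilon'D(a_A).\]
For odd $j$, take one ladder edge and then the $B$-exit, or the descent if $j=1$. This gives $u_{a_B}\geq D(a_B)(\delta_0\varphi(a_B,N_B)-2\varepsilon)\geq2\varepsilon D(a_B)$. For a link checkpoint, the link and the $Z$-exit give
\[u_2\geq D(n_1+n_2+4)-2CD(n_1)D(n_2)\geq D(n_2)/4.\]
A test checkpoint on $P$ belongs to a true literal, so its stations are not on $P$. Its test path has $u_{a_T}\geq D(a_T)(1/2-(m+1)\eta)=D(a_T)/4$. Each of these bounds exceeds $x/\gamma$.

\subparagraph*{Property (b)}
Let $r=C$ and fix a motivating configuration. From now on costs include penalties. Every plan that starts with a hurdle, an edge $(y_j,y_{j-1})$, or the non-free edge of an exit has $u_0<0$. Every path that leaves the spine contains such an edge. Hence the agent stays on the spine.

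A plan through a separator has utility at most $CD(M)$, which is below every toll. So if she passes a checkpoint $(z,a,x)$, some plan from $z$ has $u_a\geq x$. We call it a {\em witness}. A plan of length $k$ and total cost $T$ has $u_a\leq D(a+k)(C-T)$. Every witness therefore satisfies
\begin{equation}\label{eq:wit}
C-T\geq x/D(a).
\end{equation}
Let $\sigma_j$ be $C$ minus the total cost of the descent from $y_j$.

{\em Step 1: Some level $j\geq1$ has $\gamma\varepsilon\leq\sigma_j\leq\gamma/8$.}
Consider a witness for the ladder checkpoint of $y_j$. It uses no $Z$-exit, by the choice of $n_1$. Nor does it take the other exit at $y_j$. Indeed, for even $j$ that exit has $u_{a_A}\leq D(a_A)C/\Gamma^2<x_A$, and for odd $j$ it has $u_{a_B}\leq D(a_B)(C/\Gamma^2-\varepsilon')<0$.

Two possibilities remain. If the witness is the descent, then $\sigma_j\geq\gamma\varepsilon$ by~\eqref{eq:wit}. Otherwise it starts with $(y_j,y_{j-1})$ and has length at least $N_A$. As its utility is positive, this edge costs at most $C\varphi(a_A,N_A)\leq\gamma/16$. For $j=1$ only the descent is possible, so $\sigma_1\geq\gamma\varepsilon$. On the other hand, $\sigma_K<0$. Let $j$ be the largest level with $\sigma_j\geq\gamma\varepsilon$. The second possibility applies to $j+1$, and thus $\sigma_j\leq\sigma_{j+1}+\gamma/16\leq\gamma/8$. We fix this $j$.

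{\em Step 2: If a link into $y_j$ costs $q$, then $\sigma_j-q\geq\mu$.}
Consider a witness for its link checkpoint. It does not start with a hurdle, since $CD(\ell)<\eta D(2)$. So it starts with the link. If it later takes an exit, then $D(2)q\leq CD(n_0)$. Hence $q\leq\gamma\varepsilon/2$, and the claim follows from Step~1. Otherwise it continues with the descent and has some length $k\leq L$. Then $D(k+1)(q+C-\sigma_j)\leq CD(k+2)$, which gives $\sigma_j-q\geq C(1-\delta_{L+1})\geq\mu$.

{\em Step 3: If the agent passes a station of a test of level $j$, its ramp has total cost at least $f$.}
Let $R$ be this cost. At the start of the ramp she can plan to take the ramp, the link and the descent. By Step~2 this plan has
\[u_0\geq CD(h+L)-D(h)(C-\mu)-R\geq2f-R.\]
She takes the separator instead. Hence $2f-R\leq CD(M)<f$.

{\em Step 4: The formula is satisfiable.}
Fix a walk of the agent, and make a literal true if she uses its variable branch. In each clause she uses the branch of some occurrence. Suppose that its literal is false, and consider its test of level $j$. She passes the test checkpoint, and she also passes all $m$ stations. We show that the checkpoint has no witness.

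By Step~3 the test path costs at least $mf>C$, so it violates~\eqref{eq:wit}. A plan that uses a separator or an exit has utility at most $CD(M)$ or $CD(n_0)$, and both are below $x_T$. Every other plan from $w_0$ ends with the descent from $y_j$. It has $C-T\leq\sigma_j\leq\gamma/8<x_T/D(a_T)$, which again violates~\eqref{eq:wit}. So the chosen literal of each clause is true, and (b) holds.

\subparagraph*{Size}
For fixed $C$ the graph has $O(|\mathcal I|)$ nodes, which proves the first claim. Now let $D(k)=1/(1+\kappa k)$. Then $D(k)=\Theta(1/k)$, $1-\delta_k=\Theta(1/k)$ and $\varphi(i,k)\geq1-k/i$. Each of the constantly many parameters can thus be chosen so that it and its reciprocal are polynomially bounded in the preceding ones and their reciprocals. The graph then has at most $|\mathcal I|\cdot C^{O(1)}$ nodes and can be built in time polynomial in $|\mathcal I|$ and $C$. Taking $C=|\mathcal I|$ proves the second claim.
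\end{proof}

Theorems~\ref{th:proh}, \ref{th:apx} and~\ref{th:hard} cover all discount functions in our class. Note that $\beta=0$ implies $D(k)\to0$.

\begin{corollary}
Assume ${\rm P}\neq{\rm NP}$. MSG-OPT has a polynomial-time constant-factor approximation if and only if $\beta>0$. MCC-OPT has one if and only if $\beta>0$ or $\delta<1$. On layered graphs MCC-OPT always has one.
\end{corollary}

\section{Conclusion}

We have determined the mixtures of exponential discount functions for which prohibition and penalties can be approximated within a constant. Penalties are tractable for strictly more of them than prohibition, but not for hyperbolic discounting. For the purpose of design, the $(\beta,\delta)$-model is therefore not a harmless substitute for the hyperbolic one. A designer who faces a hyperbolic agent can restore tractability by fixing the date of the reward or by punishing only the first deviation.

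We have not optimized the exponent in Theorem~\ref{th:hard}. The constants in Theorem~\ref{th:apx} are large when $\gamma$ is small, and we do not know whether layered graphs admit a ratio that is independent of $D$. It would also be interesting to classify discount functions for agents who anticipate their own bias.

\appendix
\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{th:apx} (continued)]
We prove~\eqref{eq:irr} for $\delta<1$. Let $a$ be an irregular fence and write $k=k_a$. Since $\lambda$ is non-increasing, $k<N-a$. Put $\omega_j=1-\delta_j/\delta_{a+j}\in[0,1)$. Then
\[\prod_{j=k}^{N-a-1}(1-\omega_j)=\frac{\Lambda(a)}{\lambda(a,k)}<\frac12,\qquad\text{and hence}\qquad\sum_{j=k}^{N-a-1}\omega_j>\frac12.\]
Lemma~\ref{lem:basic}(b) gives $F_a\geq u_a(Q_a)-D(a)p_a\geq rD(a+k)\omega_{k-1}$. It remains to compare $\omega_j$ with $\omega_{k-1}$. If $X'$ is an independent copy of $X$, then
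\begin{align*}
\Delta_j:=\omega_jD(j)D(a+j+1)&=D(j)D(a+j+1)-D(j+1)D(a+j)\\
&=\tfrac12\,\mathbb E\bigl[(XX')^j(X^a-X'^a)(X-X')\bigr].
\end{align*}
The integrand is non-negative and $XX'\leq\delta^2$ almost surely. So for $j\geq k$ and $h=j-k+1$ we have $\Delta_j\leq\delta^{2h}\Delta_{k-1}$. Together with $D(j)\geq D(k-1)D(h)$, this yields
\[\omega_jD(a+j+1)=\frac{\Delta_j}{D(j)}\leq H\frac{\Delta_{k-1}}{D(k-1)}=H\omega_{k-1}D(a+k)\leq\frac{HF_a}{r}.\]
For $j<N-a$ we also have $D(N)\leq\delta^{N-a-1-j}D(a+j+1)$. Therefore $\omega_j\leq\delta^{N-a-1-j}HF_a/(rD(N))$. Summing over $j$ gives
\[\frac12<\frac{HF_a}{(1-\delta)rD(N)},\]
which implies~\eqref{eq:irr}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Choose $i_0$ with $\varphi(i_0,n_0)>1/\Gamma$. For $j=0,\dots,3$, let $g_j$ be the least integer with $\varphi(i_j,g_j)\leq1/\Gamma$, and put $i_{j+1}=i_j+g_j$. By minimality, $\varphi(i_j,g_j)\geq\delta_0/\Gamma$. By the monotonicity of $\varphi$, we have $n_0<g_0\leq g_1\leq g_2\leq g_3$.

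First assume $g_2\geq g_0+g_1$. Take $a_B=i_0$, $a_A=i_2$, $N_A=g_2$ and $N_B=g_2+g_3$. The bounds involving $a_A$ are immediate. Furthermore,
\[\varphi(a_B,N_A)\leq\frac{D(i_2)}{D(i_0)}\leq\frac1{\Gamma^2},\qquad\varphi(a_B,N_B)\geq\frac{D(i_4)}{D(i_0)}\geq\frac{\delta_0^4}{\Gamma^4}.\]

Now assume $g_2<g_0+g_1$. Take $a_A=i_1$, $N_A=g_1$ and $N_B=g_1+g_2\leq3N_A$. Again the bounds involving $a_A$ are immediate. We have $\varphi(0,N_A)\leq D(n_0)\leq\Gamma^{-2}<\varphi(a_A,N_A)$. Let $a_B<a_A$ be the largest index with $\varphi(a_B,N_A)\leq\Gamma^{-2}$. Then $\varphi(a_B,N_A)\geq\delta_0\varphi(a_B+1,N_A)\geq\delta_0/\Gamma^2$, and so
\[\varphi(a_B,N_B)\geq\varphi(a_B,3N_A)\geq\varphi(a_B,N_A)^3\geq\delta_0^3/\Gamma^6.\]

In both cases $\varphi(a_B,N_B)\geq\delta_0^6/\Gamma^6$. This forces $a_B\geq2$, because $\varphi(1,N_B)\leq D(n_0)/\delta_0<\delta_0^6/\Gamma^6$. Finally, all four integers are at most $i_4$. Under hyperbolic discounting we can take $i_0=O(n_0)$, and then $i_4=O(n_0\Gamma^4)$.
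\end{proof}

\end{document}
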